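\documentclass[fleqn,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{proper}{Property}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\title[Short cycles and isoperimetry in infinite planar maps]{Shortest separating cycles in
infinite planar maps: an exact law and the sharp isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in the uniform infinite planar triangulation, the shortest cycle surrounding the root
at distance at least $r$ has length $d$ with probability $d\,r^{d-1}/(r+1)^{d+1}$. We also compute
the joint law of this length and of the enclosed volume. We then give, for both the uniform infinite
triangulation and quadrangulation, an integral test for the largest volume that a boundary of given
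length can enclose around the root. In particular, the exponent $3/4$ of the logarithm in the
isoperimetric inequality of Le Gall and Leh\'ericy can be replaced by $1/2$, and by nothing smaller.
The proofs cut the map along canonical dividing lines and identify the pieces from classical
enumeration formulas.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The uniform infinite planar triangulation (UIPT) \cite{AS} and quadrangulation (UIPQ) \cite{KrQ} are
the local limits of large random planar maps. In these lattices, the ball of radius $r$ around the
root has a volume of order $r^4$, and its outer boundary has a length of order $r^2$. Krikun
\cite{KrT,KrQ} found that the ball can nevertheless be separated from infinity by a cycle whose
length is only of order $r$, and he conjectured that this order is optimal. Le Gall and Leh\'ericy
\cite{LGL} proved the conjecture for the UIPQ. They deduced that, almost surely and for every
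$\delta>0$,
\begin{equation}
\inf_A\ \frac{|\partial A|}{|A|^{1/4}\,(\log |A|)^{-3/4-\delta}}>0\ ,
\label{eq:LGL}
\end{equation}
where $A$ runs over the finite simply connected unions of faces containing the root, and they left
open the optimal power of the logarithm. In the Brownian plane, which is the scaling limit of both
lattices, Riera \cite{Riera} estimated the probability of a short separating cycle up to constant
factors and obtained an integral test whose critical exponent is $1/2$. An almost sure statement
about all scales cannot be transferred through a limit in distribution, and to our knowledge
\eqref{eq:LGL} has remained the best bound on the lattice. As far as we know, the law of the
shortest separating cycle has not been determined in any of these models.

In this paper we answer both questions. Let $L_r$ be the minimal length of a cycle of the UIPT which
surrounds the root and whose vertices are all at distance at least $r$ from the root-vertex. We
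prove that
\begin{equation}
\PP(L_r=d)=\frac{d\,r^{d-1}}{(r+1)^{d+1}}\ ,\qquad r,d\geq 1\ .
\label{eq:main1}
\end{equation}
Thus $L_r$ has mean $2r+1$, and $L_r/r$ converges in law to the density $x\,e^{-x}$.
Theorem~\ref{thm:law} gives the joint law with the enclosed volume. Next, in the UIPT or the UIPQ,
let $V(\ell)$ be the largest volume of a finite connected union of faces which contains the root and
has at most $\ell$ boundary edges. Theorem~\ref{thm:iso} states that, for any nondecreasing
$\psi>0$, almost surely,
\begin{equation}
\limsup_{\ell\to\infty}\frac{V(\ell)}{\ell^4\,\psi(\ell)}=
\begin{cases}
0&\text{if }\sum_\ell \ell^{-1}\psi(\ell)^{-1/2}<\infty\ ,\\
\infty&\text{otherwise.}
\end{cases}
\label{eq:main2}
\end{equation}
Consequently, \eqref{eq:LGL} holds with $1/2$ in place of $3/4$, and it then fails for $\delta=0$.

Our starting point is the method by which Guitter \cite{Gui} computed the two-point function of
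triangulations. One cuts the map along a canonical \emph{dividing line} at a given distance from a
vertex. This yields a first order recursion on the distance, whose kernel is known from classical
enumeration and which becomes homographic in a suitable variable. The underlying decomposition into
layers is also that of Krikun \cite{KrT,CLGfpp}, and it was used in \cite{GuiHull,Men} to study
perimeters and volumes of hulls. We combine it with a second dividing line, the outermost shortest
separating cycle. The two fit together because \emph{the variable which makes the recursion
homographic is also the one whose powers record the length of this cycle}. Cutting along shortest
cycles is not new in itself. The generating functions \eqref{eq:TF} and \eqref{eq:I} below are
instances of formulas of Bouttier and Guitter \cite{BGirr} and of Bouttier, Guitter and Miermont
\cite{BGM1,BGM2} for maps with tight boundaries. We include a short derivation of the cases that we
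need.

The paper is organized as follows. Section~\ref{sec:reminders} collects the definitions and the
known results that we use. In Section~\ref{sec:dividing}, we construct the dividing cycle and count
the pieces on each side of it. Section~\ref{sec:simple} passes to simple boundaries, and from there
to infinite maps. In Section~\ref{sec:recursion}, we solve the recursion on the distance and obtain
\eqref{eq:main1}. Section~\ref{sec:iso} proves \eqref{eq:main2}, and Section~\ref{sec:conclusion}
lists some remaining questions.

\section{Maps with boundaries: reminders}
\label{sec:reminders}

\subsection{Definitions}

Triangulations and quadrangulations are treated together: we fix $m\in\{3,4\}$ and set $a=m-2$.
Maps are planar and connected, and loops and multiple edges are allowed. One or two faces are
distinguished as \emph{boundaries}. The other faces are \emph{inner} faces and have degree $m$, and
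their number is the \emph{volume}. The \emph{length} of a boundary is its degree. Throughout, the
lengths $p,q,d$ range over the positive multiples of $a$, so that maps are bipartite when $m=4$.

A \emph{cycle} has no repeated vertex. A boundary is \emph{simple} if its contour is a cycle, and
\emph{rooted} if it has a marked corner. A \emph{disk} is a finite map with one rooted boundary. A
\emph{cylinder} is a finite map with two rooted boundaries, which may share vertices and edges. An
\emph{infinite map} is locally finite and one-ended, and has one rooted simple boundary, called the
\emph{root-face}. Generating functions carry a weight $g$ per inner face. The letters $c$ and $C$,
without index, denote positive constants depending only on $m$, which may change from line to line.

Consider a map $M$ with an \emph{end} $\omega$: this is infinity if $M$ is infinite, and a chosen
boundary if $M$ is a cylinder. The remaining boundary is \emph{marked}, and in
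Section~\ref{sec:two} we shall mark one inner face as well. An \emph{enclosure} is a finite
connected subgraph $K$ of $M$ with the following two properties, where the \emph{hole} of $K$ is its
face containing $\omega$:
\begin{itemize}
\item every face of $K$ other than the hole is a face of $M$;
\item no marked face lies in the hole.
\end{itemize}
The \emph{length} $|K|$ is the degree of the hole, which need not be simple, and $\vol K$ is the
number of inner faces of $M$ outside the hole. Cutting $M$ open along the contour of the hole
detaches the \emph{exterior} of $K$. This is a map with end $\omega$ and a \emph{simple} boundary of
length $|K|$, which we root by a fixed rule depending only on $K$. Conversely, any such map may be
glued into the hole.

\subsection{Classical generating functions}

Let $R=1+O(g)$ and $S=O(g)$ be the power series defined by
\begin{equation*}
\begin{split}
R&=1+2gRS\ ,\qquad S=g\,(S^2+2R)\qquad (m=3)\ ,\\
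R&=1+3gR^2\ ,\qquad S=0\qquad (m=4)\ .
\end{split}
\end{equation*}
For $m=3$, eliminating $S$ gives $R^2=1+8g^2R^3$. The radius of convergence $g_c$ and the value
$R_c=R(g_c)$ are $(g_c,R_c)=(1/(2\cdot 3^{3/4}),\sqrt3)$ for $m=3$ and $(1/12,2)$ for $m=4$. In both
cases
\begin{equation}
g_c\,R_c^{m-1}=\frac{R_c^{a/2}}{m-1}\ .
\label{eq:crit}
\end{equation}
The singularity at $g_c$ is of square root type. With primes denoting derivatives in $g$, we thus
have, for $0\leq s<1$,
\begin{equation}
1-\frac{R(sg_c)}{R_c}\leq C\sqrt{1-s}\ ,\qquad R'(sg_c)+S'(sg_c)\leq \frac{C}{\sqrt{1-s}}\ .
\label{eq:sing}
\end{equation}

Let $W_p$ and $A_{p,q}$ count disks and cylinders with the indicated boundary lengths, the
boundaries being not necessarily simple. Set $W(x)=x^{-1}+\sum_p W_p\,x^{-p-1}$ and
\begin{equation*}
X(z)=z+S+\frac{R}{z}\ .
\end{equation*}
The solution of Tutte's equations (see \cite[Chapter 3]{Eyn}) reads
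\begin{align}
W(X(z))&=w-g\,R^{m-1}\,w^{m-1}\ ,\qquad w=1/z\ ,
\label{eq:disk}\\
A_{p,q}&=\sum_d d\,R^d\ [z^d]X^p\ [z^d]X^q\ .
\label{eq:cyl}
\end{align}
The number of disks with a \emph{simple} boundary of length $p$ and volume $n$ is also known, from
\cite{KrB} for $m=3$ and from \cite{BGbd} for $m=4$. As $n\to\infty$ (with $n\equiv p$ mod $2$ if
$m=3$), it is equivalent to $c_p\,g_c^{-n}n^{-5/2}$ times a constant independent of $p$, where
\begin{equation}
c_p=p\,R_c^{p/2}\binom{p+p/a}{p}(m-1)^{-p/a}\ .
\label{eq:cp}
\end{equation}

\subsection{Infinite maps and their hulls}

Uniform disks with a simple boundary of length $p$ converge locally, as their volume grows, to an
infinite map whose law we call $\PP_p$ (see \cite{CLGfpp,CM}). The UIPT and the UIPQ have the law
$\PP=\PP_a$. In this convention, the usual root-edge is opened into a face of degree $2$, inside
which a loop is added at the root-vertex when $m=3$. Distances are unchanged by this operation.

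We use the spatial Markov property in the following form. Let $k$ be a finite map with a rooted
simple boundary of length $p$, a hole of degree $d$ and $n$ inner faces. For any measurable set
$\mathcal E$ of infinite maps,
\begin{equation}
\EE_p\big[\#\{\text{enclosures isomorphic to $k$ with exterior in }\mathcal E\}\big]
=g_c^n\,\frac{c_d}{c_p}\,\PP_d(\mathcal E)\ .
\label{eq:markov}
\end{equation}
When the faces of $k$ other than the hole form a disk bounded by a cycle, $k$ occurs at most once
and \eqref{eq:markov} is the usual statement. The general case reduces to this one: add to $k$ all
the faces of the exterior which touch its boundary, fill in the finite components, and sum over the
possible outcomes. Since $A_{p,d}(g_c)<\infty$, it follows from \eqref{eq:markov} that \emph{there
are almost surely finitely many enclosures of each length}.

For $r\geq1$, the \emph{hull} $B_r$ is the union of the faces incident to a vertex at distance at
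most $r-1$ from the root-vertex, together with the finite components of the complement. We let $B_0$
be the root-face. The hull is bounded by a cycle, of length $P_r$, and given $B_r$ its exterior has
law $\PP_{P_r}$. The pair $(r^{-2}P_r,\,r^{-4}\vol B_r)$ converges in law to a pair of positive and
finite random variables \cite[Theorem 2 and Section 6]{CLGpeel}. We only need the following
consequence: for every $\delta>0$, there is $D\geq 1$ such that, for all large $r$,
\begin{equation}
\PP\big(P_r\leq Dr^2\ \text{ and }\ r^4/D\leq \vol B_r\leq Dr^4\big)\geq 1-\delta\ .
\label{eq:hull}
\end{equation}

\section{Cutting along a shortest cycle}
\label{sec:dividing}

\subsection{Construction of a dividing line}

Let $M$ be a cylinder, or an infinite map with finitely many enclosures of each length. Given a
closed walk, the edges that it traverses an odd number of times form the boundary of a unique finite
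set of faces not containing $\omega$. We say that the walk \emph{surrounds} these faces, and that it
is \emph{separating} if it surrounds every marked face. If a closed walk surrounds a given face,
then so does one of the cycles that it contains, since the edges traversed an odd number of times
split into edge-disjoint cycles.

The contour of the hole of an enclosure is separating. Conversely, a separating walk $\gamma$
defines an enclosure: take its trace and add the part of $M$ lying in the faces of the trace which
do not contain $\omega$. This enclosure has length at most $|\gamma|$, because an edge seen twice
from the hole is a bridge of the trace and is therefore traversed at least twice by $\gamma$.

An enclosure $K$ is \emph{tight} if it contains no separating walk shorter than $|K|$. A simple
boundary $\partial$ of length $d$, in a cylinder or an infinite map, is \emph{tight} if every cycle
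separating it from the other boundary (or from infinity) has length at least $d$. It is
\emph{strictly tight} if all such cycles other than the contour of $\partial$ have length larger
than $d$. An exterior is called strictly tight if the boundary created by the cut is strictly tight.

\begin{proper}
\label{prop:proj}
\emph{If the exterior of $K$ is strictly tight, then for every separating walk $\gamma$ not
contained in $K$, there is a strictly shorter separating walk contained in $K$.}
\end{proper}

Indeed, call $\partial$ the boundary of the exterior and $d$ its length. If $\gamma$ does not meet
$K$, it lies in the exterior and surrounds $\partial$. It is then longer than $d$, and the contour
of the hole is the desired walk.

Otherwise, cut $\gamma$ at each visit to a vertex of $K$. A piece which is not an edge of $K$ is a
path $\alpha$ of the exterior, joining two vertices of $\partial$ and using no edge of $\partial$.
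These vertices split $\partial$ into two arcs $\beta$ and $\beta'$, one of which may be empty.
Exactly one of the two closed walks obtained by completing $\alpha$ with an arc surrounds
$\partial$, say $\alpha\beta'$. It contains a cycle surrounding $\partial$. If this cycle is
$\partial$ itself, then $\beta$ is empty and $|\alpha|>|\beta|$. If not, strict tightness gives
$|\alpha|+|\beta'|>d=|\beta|+|\beta'|$, and again $|\alpha|>|\beta|$. The walk $\alpha\beta$
surrounds only inner faces of the exterior, hence no marked face. Replacing each piece $\alpha$ by
its arc $\beta$ therefore keeps the walk separating, shortens it, and brings it into $K$.

\begin{proper}
\label{prop:unique}
\emph{There is a unique tight enclosure $K^*$ whose exterior is strictly tight. Its length is the
minimal length of a separating walk, and it is contained in every enclosure whose exterior is
strictly tight.}
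\end{proper}

To construct $K^*$, take among the enclosures of minimal length one which is maximal for inclusion.
It is tight by minimality. If a cycle of its exterior violated strict tightness, adding the region
bounded by this cycle would give a larger enclosure which is not longer, and this is excluded.

Now let $K$ be any enclosure with a strictly tight exterior. By Property~\ref{prop:proj}, it
contains all the shortest separating walks. It thus contains the contour of the hole of $K^*$, hence
$K^*$ itself. If $K$ is also tight, its own contour is a shortest separating walk, so that
$K\subset K^*$ by the same argument. This proves Property~\ref{prop:unique}.

We call $K^*$ the \emph{dividing enclosure}. With a single marked face, a shortest separating walk
is a cycle, and $K^*$ is bounded by the outermost shortest separating cycle. By uniqueness,
\emph{cutting along $K^*$ is a bijection onto the pairs formed by a tight enclosure and a strictly
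tight exterior of the same length}.

\subsection{Back to the cylinder formula}

Let $T_{p,d}$ count the cylinders with a boundary of length $p$ and a tight simple boundary of
length $d$. Let $F_{p,d}$ count those in which the latter boundary is strictly tight. Both vanish
for $d>p$. Moreover $F_{d,d}=d$, since strictness then forces the map to be a single cycle.

Cutting an arbitrary cylinder along its dividing enclosure gives
$A_{p,q}=\sum_d T_{p,d}F_{q,d}/d$, where the factor $1/d$ removes the root on the cut. We may also
cut a cylinder counted by $T_{p,d}$, taking its tight boundary as the marked face. The dividing
enclosure then has length $d$, and we get $T_{p,d}=T_{d,d}F_{p,d}/d$. Hence
\begin{equation*}
A_{p,q}=\sum_d T_{d,d}\ \frac{F_{p,d}}{d}\ \frac{F_{q,d}}{d}\ .
\end{equation*}
This is a factorization of the matrix $(A_{p,q})$ into a unitriangular matrix, an invertible
diagonal matrix and the transpose of the first. Such a factorization is unique, and \eqref{eq:cyl}
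is another one. We conclude that
\begin{equation}
F_{p,d}=d\,[z^d]X^p\ ,\qquad T_{p,d}=d\,R^d\,[z^d]X^p\ .
\label{eq:TF}
\end{equation}

\subsection{Two marked faces}
\label{sec:two}

We now mark two faces: a rooted boundary of length $a$, which is automatically simple, and an inner
face. Let $I_d$ count the tight enclosures of length $d$ for these two marks, with an unrooted hole.
The cylinders of lengths $a$ and $q$ with a marked inner face are counted by $gA_{a,q}'$, so that
Property~\ref{prop:unique} gives
\begin{equation*}
g\,A_{a,q}'=\sum_d I_d\,F_{q,d}\ .
\end{equation*}
From \eqref{eq:cyl} and the symmetry $X(R/z)=X(z)$, we have $A_{a,q}=a\,[z^{-a}]X^q$. We
differentiate in $g$ and work with formal Laurent series in $1/z$. Since $\partial_zX=1-R/z^2$,
\begin{equation*}
A_{a,q}'=a\,[z^{-1}]\big(H\,\partial_z X^q\big)\ ,\qquad
H(z)=\frac{z^{a-1}(S'+R'/z)}{1-R/z^2}=\sum_{d\geq 0}\eta_d\,z^{-d}\ .
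\end{equation*}
A derivative has no residue, so that
\begin{equation*}
A_{a,q}'=-a\,[z^{-1}]\big(X^q\,\partial_zH\big)=a\sum_d d\,\eta_d\,[z^d]X^q=a\sum_d\eta_d\,F_{q,d}\ .
\end{equation*}
As $(F_{q,d})$ is triangular and invertible, $I_d=a\,g\,\eta_d$. Explicitly,
\begin{equation}
\begin{split}
&I_{2j}=g\,S'R^{j}\ ,\qquad I_{2j+1}=g\,R'R^{j}\qquad (m=3)\ ,\\
&I_{2j}=2g\,R'R^{j}\qquad (m=4)\ .
\end{split}
\label{eq:I}
\end{equation}

\section{A detour via simple boundaries}
\label{sec:simple}

\subsection{Substitution}

Hulls have simple boundaries. We therefore need the series $\tilde T_{p,d}$, defined as $T_{p,d}$
but with the boundary of length $p$ required to be simple.

In a cylinder counted by $T_{p,d}$, the contour of this boundary consists of one cycle separating it
from the tight boundary, with a disk (possibly reduced to a vertex) attached in each corner. These
disks contain no separating cycle, so they do not affect tightness. Forgetting the root of the
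boundary of length $p$, we obtain
\begin{equation*}
\sum_p \frac{T_{p,d}}{p}\,x^{-p}=\sum_p\frac{\tilde T_{p,d}}{p}\,W(x)^p\ .
\end{equation*}
For $x=X(1/w)$, the left hand side equals $R^dw^d$, by \eqref{eq:TF} and Lagrange inversion. Let
$w(y)=y+O(y^2)$ be the solution of $y=w-gR^{m-1}w^{m-1}$. Then \eqref{eq:disk} gives
\begin{equation}
\sum_p\frac{\tilde T_{p,d}}{p}\,y^p=R^d\,w(y)^d\ .
\label{eq:kernel}
\end{equation}
A second Lagrange inversion yields, with $j=(p-d)/a\geq 0$,
\begin{equation}
\tilde T_{p,d}=d\,\binom{p+j-1}{j}\,g^j\,R^{p+j}\ .
\label{eq:Ttilde}
\end{equation}
By \eqref{eq:crit}, the value at the critical point is
\begin{equation*}
\tilde T_{p,d}(g_c)=d\,R_c^{(p+d)/2}\,b_{p,d}\ ,\qquad b_{p,d}=\binom{p+j-1}{j}(m-1)^{-j}\ .
\end{equation*}

\subsection{The dividing line of an infinite map}

Under $\PP_p$, with only the root-face marked, let $L$ and $N$ be the length and the volume of the
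dividing enclosure. Set
\begin{equation*}
\varphi_d=c_d\ \PP_d(\text{the root-face is strictly tight})\ .
\end{equation*}
Property~\ref{prop:unique} and \eqref{eq:markov} give, for $0\leq s\leq 1$,
\begin{equation}
\EE_p\big[s^{N};\,L=d\big]=\frac{\tilde T_{p,d}(sg_c)}{d}\ \frac{\varphi_d}{c_p}\ .
\label{eq:LN}
\end{equation}
Taking $s=1$ and summing over $d$, we find $c_p=\sum_d R_c^{(p+d)/2}\,b_{p,d}\,\varphi_d$. This
triangular system determines $\varphi_d$, and we claim that its solution is
\begin{equation}
\varphi_d=d\,R_c^{-d/2}\ .
\label{eq:phi}
\end{equation}
To see this, let $\zeta(v)=v+O(v^2)$ solve $v=\zeta-\zeta^{m-1}/(m-1)$, so that
$[v^p]\zeta^d=d\,b_{p,d}/p$. Summing over the positive multiples $d$ of $a$, we have
$1+\sum_d\zeta^d=1/(1-\zeta^a)=\mathrm{d}\zeta/\mathrm{d}v$. Therefore
\begin{equation*}
\sum_d d\,b_{p,d}=p\,(p+1)\,[v^{p+1}]\zeta=p\binom{p+p/a}{p}(m-1)^{-p/a}=c_p\,R_c^{-p/2}\ ,
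\end{equation*}
which proves \eqref{eq:phi}. In particular, $\PP_p(L=d)$ is proportional to $d\,b_{p,d}$.

\begin{proper}
\label{prop:lower}
\emph{There is a constant $C_0$ such that, for all $p$ and all $\ell\geq2$,}
\begin{equation*}
\PP_p\big(L\leq\ell,\ N\leq C_0\,p^2\big)\geq c\,\min(1,\ell^2/p)\ .
\end{equation*}
\end{proper}

We first consider the length. For $d<p$ and $j=(p-d)/a$,
\begin{equation*}
\frac{b_{p,d+a}}{b_{p,d}}=\frac{(m-1)\,j}{p+j-1}=1-\frac{d-1}{p+j-1}\ ,\qquad p\leq p+j-1\leq 2p\ .
\end{equation*}
On the one hand, this gives $b_{p,ia}\leq b_{p,a}\,e^{-(i-1)(i-2)/(4p)}$, hence
$\sum_d d\,b_{p,d}\leq Cp\,b_{p,a}$. On the other hand, it gives
$b_{p,d}\geq (1-d^2/(2p))\,b_{p,a}\geq b_{p,a}/2$ for $d\leq\sqrt p$. Summing over
$d\leq\min(\ell,\sqrt p)$, we get $\PP_p(L\leq\ell)\geq c\min(1,\ell^2/p)$. (This sum is empty only
for $m=4$ and $p=2$, in which case $L=2$.)

As for the volume, \eqref{eq:LN}, \eqref{eq:Ttilde} and \eqref{eq:sing} show that
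\begin{equation*}
\EE_p\big[1-s^N\,\big|\,L=d\big]=1-s^j\Big(\frac{R(sg_c)}{R_c}\Big)^{p+j}\leq Cp\,\sqrt{1-s}\ .
\end{equation*}
With $s=1-1/n$, it follows that $\PP_p(N>n\,|\,L=d)\leq Cp/\sqrt n$. This is at most $1/2$ for
$n=C_0p^2$ with $C_0$ large, and Property~\ref{prop:lower} follows.

\section{Using the recursion on the distance}
\label{sec:recursion}

In this section $m=3$. A cycle surrounding the root-face has all its vertices at distance at least
$r$ from the root-vertex if and only if it lies in the exterior of $B_r$, boundary included. Hence
$L_r$ is the length of the dividing enclosure of this exterior. We call $N_r$ the total volume
surrounded by the corresponding outermost shortest cycle, the hull being counted.

\subsection{The kernel of one layer}

We recall the structure of the layer between the boundaries of $B_r$ and $B_{r+1}$, of respective
lengths $p$ and $q$ (see \cite{KrT} or \cite[Section 2]{CLGfpp}). Each edge of the outer boundary
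belongs to a triangle whose third vertex lies on the inner boundary. Removing these $q$ triangles
leaves $q$ slots. Each slot is bounded by two sides of removed triangles and by $i\geq0$ consecutive
edges of the inner boundary. It is filled with an arbitrary disk having a simple boundary of length
$i+2$, which for $i=0$ may be a single edge. This decomposition is bijective.

Let $Z_p$ count the disks with a simple boundary of length $p$, the single edge being included in
$Z_2$, and set
\begin{equation*}
\Phi(y)=g\sum_{i\geq0}Z_{i+2}\,y^i\ .
\end{equation*}
Layers rooted on their inner boundary only are counted by $(p/q)\,[y^p]\,\Phi(y)^q$. Stacking layers
amounts to composing $\Phi$ with itself, which makes sense for formal series since $\Phi=O(g)$. The
hulls of radius $r$ and perimeter $q$ are thus counted by
\begin{equation}
\frac1q\,[y^1]\,\Phi_r(y)^q\ ,\qquad \Phi_r=\Phi\circ\Phi_{r-1}\ ,\qquad \Phi_0(y)=y\ .
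\label{eq:hullgf}
\end{equation}

To compute $\Phi$, we extract from an arbitrary disk the simple component (or the bridge) carrying
the root. This gives $xy=1+\sum_pZ_p\,y^p$ for $y=W(x)$. By \eqref{eq:disk}, we may take
$x=1/w+S+Rw$ and $y=w\,(1-gR^2w)$. Expanding, we find $Z_1=S-gR^2$ and
\begin{equation*}
\Phi(y)=g\,\frac{xy-1-Z_1y}{y^2}=\frac{gR\,(1-g^2R^3-gR^2w)}{(1-gR^2w)^2}
=\hat w\,(1-gR^2\hat w)\ ,\qquad \hat w=\frac{gR}{1-gR^2w}\ .
\end{equation*}
Since $\hat w=O(g)$, this says that
\begin{equation}
w(\Phi(y))=\frac{gR}{1-gR^2\,w(y)}\ .
\label{eq:homog}
\end{equation}
The recursion is homographic, and its variable is the series $w$ of \eqref{eq:kernel}.

\subsection{Solving the recursion}

The region inside the outermost shortest cycle is a hull glued to a cylinder with a tight boundary.
By \eqref{eq:hullgf} and \eqref{eq:kernel}, the generating function of these regions, for a cycle of
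length $d$, is
\begin{equation*}
J_{r,d}=\sum_q\frac1q\,[y^1]\Phi_r(y)^q\ \frac{\tilde T_{q,d}}{d}
=\frac{R^d}{d}\,[y^1]\,w(\Phi_r(y))^d\ .
\end{equation*}
Combining the Markov property for $B_r$ with \eqref{eq:LN} and \eqref{eq:phi}, and using
$c_1=R_c^{1/2}$, we get
\begin{equation*}
\EE\big[s^{N_r};\,L_r=d\big]=J_{r,d}(sg_c)\,\frac{\varphi_d}{c_1}=d\,R_c^{-(d+1)/2}\,J_{r,d}(sg_c)\ .
\end{equation*}

For $0<g<g_c$, we define $t>0$ by $2\cosh t=1/(gR^{3/2})$. (The parameter $\lambda$ of \cite{Gui} is
$e^{-2t}$.) In terms of $\xi=\sqrt R\,w$, the map \eqref{eq:homog} is
$f(\xi)=1/(2\cosh t-\xi)$, and it satisfies $f'=f^2$. Its iterates starting from $\xi_0=0$ are
\begin{equation*}
\xi_k=\frac{\sinh kt}{\sinh (k+1)t}\ .
\end{equation*}
The chain rule and $w'(0)=1$ then give
\begin{equation*}
J_{r,d}=R^{(d+1)/2}\,\xi_r^{d-1}\prod_{k=1}^r\xi_k^2
=R^{(d+1)/2}\,\xi_r^{d-1}\Big(\frac{\sinh t}{\sinh(r+1)t}\Big)^2\ .
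\end{equation*}
This identity was derived for formal series. Both sides are analytic in $g\in[0,g_c)$, so it holds
on this whole interval. Finally, $R^2=1+8g^2R^3$ becomes $R^2=1+2/\cosh^2t$, and
$s^2=g^2/g_c^2=3\sqrt3/(R^3\cosh^2t)$. We arrive at our first result.

\begin{theorem}
\label{thm:law}
Let $t>0$, and define $s\in(0,1)$ by $s^2=3\sqrt3\,\cosh t\,/\,(2+\cosh^2t)^{3/2}$. In the UIPT, for
all $r,d\geq1$,
\begin{equation*}
\EE\big[s^{N_r};\,L_r=d\big]=d\,\Big(\frac{2+\cosh^2t}{3\cosh^2t}\Big)^{\frac{d+1}{4}}
\Big(\frac{\sinh rt}{\sinh(r+1)t}\Big)^{d-1}\Big(\frac{\sinh t}{\sinh(r+1)t}\Big)^2\ .
\end{equation*}
Letting $t\to0$, we obtain $\PP(L_r=d)=d\,r^{d-1}/(r+1)^{d+1}$.
\end{theorem}

The limit at large $r$ is read off by setting $t=\kappa/r$. Then $\log s\sim-\kappa^4/(12r^4)$, the
ratio $\xi_r$ equals $1-\kappa\coth\kappa/r+O(r^{-2})$, and $R/R_c=1-O(r^{-2})$. Summing over $d$,
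we find, for $\nu\geq0$ and $\mu>0$,
\begin{equation*}
\EE\Big[e^{-\nu L_r/r-\mu N_r/r^4}\Big]\ \longrightarrow\
\Big(\cosh\kappa+\nu\,\frac{\sinh\kappa}{\kappa}\Big)^{-2}\ ,\qquad \kappa=(12\mu)^{1/4}\ .
\end{equation*}

\section{Final estimates: the isoperimetric profile}
\label{sec:iso}

We return to $m\in\{3,4\}$ and work under $\PP$. Call \emph{admissible} a finite set $A$ of faces
which contains the root-face and whose union is connected. We write $|A|$ for its number of inner
faces and $\partial A$ for the set of edges with exactly one side in $A$. Then $V(\ell)$ is the
maximum of $|A|$ over the admissible sets with $|\partial A|\leq\ell$. The sets considered in
\cite{LGL} become admissible once the root-face is added, which changes $|\partial A|$ by at most
$2$.

\begin{theorem}
\label{thm:iso}
The following statements hold in the UIPT and in the UIPQ.
\begin{enumerate}
\item[(i)] For $\ell\geq2$ and $n\geq\ell^4$, we have
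$c\,\ell^2/\sqrt n\leq\PP(V(\ell)\geq n)\leq C\,\ell^2/\sqrt n$.
\item[(ii)] For every nondecreasing function $\psi>0$, the alternative \eqref{eq:main2} holds almost
surely.
\item[(iii)] Almost surely, the infimum of $|\partial A|\,(\log|A|)^{1/2+\delta}/|A|^{1/4}$ over the
admissible sets with $|A|\geq2$ is positive for every $\delta>0$, and is zero for $\delta=0$.
\end{enumerate}
\end{theorem}

\subsection{The tail of the profile}

We prove the upper bound in (i) for all $n\geq1$. There are too many short cycles around the root
for a direct first moment bound, so we count faces instead. For each inner face $v$, let $K(v)$ be
the dividing enclosure obtained by marking both the root-face and $v$. Set
\begin{equation*}
U(\ell,n)=\#\{v:\ |K(v)|\leq\ell,\ \vol K(v)\leq n\}\ .
\end{equation*}
By Property~\ref{prop:unique} and \eqref{eq:markov}, and then by \eqref{eq:I}, \eqref{eq:phi} and
\eqref{eq:sing},
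\begin{equation*}
\EE\Big[\sum_{v:\,|K(v)|=d}s^{\vol K(v)}\Big]=I_d(sg_c)\,\frac{\varphi_d}{c_a}
\leq\frac{C\,d}{\sqrt{1-s}}\ .
\end{equation*}
Note that the exponential factor $R_c^{d/2}$ in $I_d$ is cancelled by $\varphi_d$. Taking
$s=1-1/(2n)$, so that $s^n\geq1/2$, and summing over $d\leq\ell$, we get
\begin{equation}
\EE\,U(\ell,n)\leq C\,\ell^2\sqrt n\ .
\label{eq:U}
\end{equation}

Suppose now that $A$ is admissible, with $|\partial A|\leq\ell$ and $|A|\geq n$. Take the edges of
the faces of $A$ and fill in the finite components. This gives an enclosure of the root-face, of
length at most $\ell$ since each edge of its hole belongs to $\partial A$ and is seen once. Among
the enclosures of length at most $\ell$ which contain it, choose a maximal one, $K$. As in the proof
of Property~\ref{prop:unique}, maximality implies that the exterior of $K$ is strictly tight.

For every inner face $v$ of $K$, the subgraph $K$ is also an enclosure for the root-face and $v$.
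Property~\ref{prop:unique} thus gives $|K(v)|\leq\ell$ and $K(v)\subset K$. If $k\geq0$ is such that
$2^kn\leq\vol K<2^{k+1}n$, it follows that $U(\ell,2^{k+1}n)\geq2^kn$. By Markov's inequality and
\eqref{eq:U},
\begin{equation}
\PP(V(\ell)\geq n)\leq\sum_{k\geq0}\frac{C\,\ell^2\sqrt{2^{k+1}n}}{2^kn}\leq \frac{C\,\ell^2}{\sqrt n}\ .
\label{eq:upper}
\end{equation}

For the lower bound, take $D$ as in \eqref{eq:hull} with $\delta=1/2$, and take $r$ of order
$n^{1/4}$, large enough for \eqref{eq:hull} to hold and for $r^4/D\geq n$. On the event in
\eqref{eq:hull}, we apply Property~\ref{prop:lower} to the exterior of $B_r$. With conditional
probability at least $c\min(1,\ell^2/(Dr^2))$, this exterior contains a cycle of length at most
$\ell$ which surrounds $B_r$. The interior of this cycle is an admissible set of volume at least
$n$. Since $n\geq\ell^4$, this completes the proof of (i).

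\subsection{The integral test}

Since $\psi$ is monotone, for any integer $Q\geq2$ the series in \eqref{eq:main2} converges if and
only if $\sum_k\psi(Q^k)^{-1/2}$ does. Assume first that it converges. For every $\varepsilon>0$,
\eqref{eq:upper} gives
\begin{equation*}
\PP\big(V(2^{k+1})\geq\varepsilon\,2^{4k}\psi(2^k)\big)\leq C\,\varepsilon^{-1/2}\,\psi(2^k)^{-1/2}\ .
\end{equation*}
By the Borel--Cantelli lemma and the monotonicity of $V$ and $\psi$, the ratio in \eqref{eq:main2}
tends to $0$.

Assume now that the series diverges. Replacing $\psi$ by $\max(\psi,1)$ preserves the divergence, so
we may suppose that $\psi\geq1$. Fix $\delta>0$ and $\Lambda\geq1$, and take $D$ as in
\eqref{eq:hull}. Set $D'=D+C_0D^2$, choose an integer $Q$ with $Q^4>81DD'$, and define
\begin{equation*}
\ell_k=Q^k\ ,\qquad r_k=\big\lceil(\Lambda D\,\psi(\ell_k))^{1/4}\big\rceil\,\ell_k\ ,
\end{equation*}
so that $r_{k+1}\geq Qr_k$. Let $E_k$ be the event that some cycle of length at most $\ell_k$
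surrounds the root-face and a volume between $r_k^4/D$ and $D'r_k^4$. On $E_k$, we have
$V(\ell_k)\geq\Lambda\,\ell_k^4\,\psi(\ell_k)$.

To apply a conditional Borel--Cantelli lemma, we must locate these cycles. Let $\tau_k$ be the first
radius at which the volume of the hull exceeds $D'r_k^4$. A cycle realizing $E_k$ cannot surround
$B_{\tau_k}$. It therefore has a vertex at distance less than $\tau_k$ from the root-vertex, and so
it lies, with its interior, in $B_{\tau_k+\ell_k}$. For $k\geq2$, consider the nondecreasing
stopping radii
\begin{equation*}
\sigma_k=\max(r_k,\ \tau_{k-1}+\ell_{k-1})\ ,
\end{equation*}
and let $\mathcal F_k$ be the $\sigma$-field generated by $\sigma_k$ and $B_{\sigma_k}$. We have just
shown that $E_k\in\mathcal F_{k+1}$.

Let $G_k\in\mathcal F_k$ be the event that $\sigma_k=r_k$ and that the bounds in \eqref{eq:hull} hold
at radius $r_k$. On $G_k$, the exterior of $B_{r_k}$ has conditional law $\PP_p$ for some
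$p\leq Dr_k^2$. Property~\ref{prop:lower} then gives
\begin{equation}
\PP(E_k\,|\,\mathcal F_k)\geq c\,\frac{\ell_k^2}{Dr_k^2}\ \mathbf 1_{G_k}
\geq\gamma\,\psi(\ell_k)^{-1/2}\,\mathbf 1_{G_k}\ ,
\label{eq:cond}
\end{equation}
where $\gamma>0$ depends on $D$ and $\Lambda$ but not on $k$.

We next check that $\PP(G_k)\geq1-2\delta$ for large $k$. Since $\ell_{k-1}\leq r_k/2$, we have
$\sigma_k=r_k$ as soon as the hull of radius $\lfloor r_k/2\rfloor$ has a volume larger than
$D'r_{k-1}^4$. By our choice of $Q$, we have $(r_k/3)^4/D>D'r_{k-1}^4$. The claim follows by
applying \eqref{eq:hull} at the two radii $\lfloor r_k/2\rfloor$ and $r_k$.

For $u>0$, let $\Omega_u$ be the event that $\sum_k\psi(\ell_k)^{-1/2}\,\mathbf 1_{G_k}\leq u$. Then
$\sum_k\psi(\ell_k)^{-1/2}\,\PP(G_k\cap\Omega_u)\leq u$. As the series $\sum_k\psi(\ell_k)^{-1/2}$
diverges, we must have $\liminf_k\PP(G_k\cap\Omega_u)=0$, hence $\PP(\Omega_u)\leq2\delta$. Letting
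$u\to\infty$, we see from \eqref{eq:cond} that $\sum_k\PP(E_k\,|\,\mathcal F_k)=\infty$ with
probability at least $1-2\delta$. By L\'evy's extension of the Borel--Cantelli lemma, infinitely
many $E_k$ occur with at least this probability, and the upper limit in \eqref{eq:main2} is then at
least $\Lambda$. Since $\delta$ and $\Lambda$ are arbitrary, (ii) is proved.

It remains to deduce (iii). For $\delta>0$, apply (ii) with $\psi(\ell)=(\log(\ell+1))^{2+4\delta}$.
Almost surely, the ratio of $|A|$ to $|\partial A|^4(\log(|\partial A|+1))^{2+4\delta}$ is bounded
over all admissible sets. Since $|\partial A|\leq m|A|+a$, the infimum in (iii) is positive.

For $\delta=0$, apply (ii) with $\psi(\ell)=(\log(\ell+1))^2$. For every $\Lambda$, there are
arbitrarily large $\ell$ and admissible sets $A$ with $|\partial A|\leq\ell$ and
$|A|\geq\Lambda\,\ell^4(\log\ell)^2$. By the convergent case, $|A|\leq\ell^5$ when $\ell$ is large.
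Hence $|\partial A|\,(\log|A|)^{1/2}/|A|^{1/4}\leq\sqrt5\,\Lambda^{-1/4}$, and the infimum is zero.
The sets constructed in the proof of (ii) are interiors of cycles, so this remains true if one only
allows simply connected sets.

\section{Conclusion}
\label{sec:conclusion}

We have obtained the exact law of the shortest separating cycle in the UIPT, and the sharp
isoperimetric inequality around the root in the UIPT and the UIPQ. Two features of the calculation
are responsible for these results. The recursion on the distance and the decomposition along a
shortest cycle are expressed in the same variable. Moreover, the weights of the two sides of a
shortest cycle of length $d$ have opposite exponential growths, and only a factor $d$ is left. This
factor produces the $\ell^2$ in Theorem~\ref{thm:iso}, hence the exponent $1/2$.

Several questions remain. We expect the density $x\,e^{-x}$ to be the law of Riera's shortest
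separating cycle at radius $1$ in the Brownian plane, but we have not proved that minimal lengths
pass to the limit. The tail of $V(\ell)$ is determined here only up to constant factors, and the
joint law of $L_r$ at several radii is unknown. Finally, Section~\ref{sec:dividing} uses little
about the degrees of the faces. It should extend to general Boltzmann maps, including those with
large faces, where the square root in \eqref{eq:sing} is replaced by another power.

\end{document}
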